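\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,xspace,hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\ortho}{\textsc{OrthogonalPlanarity}\xspace}
\newcommand{\hv}{\textsc{HV-Planarity}\xspace}
\newcommand{\flex}{\textsc{FlexDraw}\xspace}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rot}{rot}

\title{Vertex Twists and Orthogonal Planarity\\ of Bounded Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Vertex Twists and Orthogonal Planarity}
\authorrunning{}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An instance of \ortho consists of a planar graph $G$ and an integer $b$, and it
is positive if $b$ bends suffice to draw $G$ orthogonally. Di Giacomo, Liotta,
and Montecchiani solved this problem in
$k^{O(k)}(\sigma+b)^k\log(\sigma+b)\cdot n$ time, given a tree-decomposition of
width $k$ of an $n$-vertex graph with $\sigma$ vertices of degree at most two.
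We give a short proof of their theorem, which also saves the logarithmic factor.
We show that every orthogonal representation arises from a locally described one
by twisting the vertices, and that the twists only matter modulo
$2(\sigma+b)+5$. The resulting algorithm stores no embedded graphs and performs
no planarity tests. It applies to \hv and \flex as well.
\end{abstract}

\section{Introduction}

In an \emph{orthogonal drawing} of a graph, the vertices are distinct points and
the edges are non-crossing polygonal lines made of axis-parallel segments. A
point where an edge changes direction is a \emph{bend}. Given a planar graph $G$
and $b\in\mathbb N$, the \ortho problem is to tell whether some orthogonal
drawing of $G$ has $b$ bends or fewer; see~\cite{DETT99} for background.

Tamassia~\cite{Tam87} gave a polynomial-time algorithm for the case of a
prescribed embedding, whereas Garg and Tamassia~\cite{GT01} proved that the
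general problem is NP-complete even for $b=0$. For graphs of treewidth two,
efficient algorithms have been built on the notion of spirality, see,
e.g.,~\cite{DLV98,DKLO23,Ort26}.

Di Giacomo, Liotta, and Montecchiani~\cite{DLM19,DLM22} handled every fixed
treewidth $k$. Their algorithm takes $k^{O(k)}(\sigma+b)^k\log(\sigma+b)\cdot n$
time, where $\sigma$ counts the vertices of degree at most two. Jansen et
al.~\cite{JKKLMS23} later proved that the case $b=0$ is W[1]-hard with respect
to $k$. The problem is also FPT in $\sigma+b$ alone~\cite{DDLMO23}, but that
algorithm is exponential in $\sigma+b$ and does not yield the bound above. We
know of no proof of this bound other than the original one.

\smallskip\noindent\textbf{Contribution.}
We give a simpler proof of the theorem of Di Giacomo, Liotta, and Montecchiani,
in the following slightly stronger form.

\begin{theorem}\label{thm:main}
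Suppose we are given an $n$-vertex planar graph $G$ with $\sigma$ vertices of
degree at most two, a tree-decomposition of $G$ of width $k$, and
$b\in\mathbb N$. Then \ortho can be decided in $k^{O(k)}(\sigma+b+1)^k\cdot n$
time. If the answer is positive, a bend-minimum orthogonal drawing of $G$ is
found within the same time.
\end{theorem}

\noindent The definition of $\sigma$ deserves a comment. The conference
paper~\cite{DLM19} counts the vertices of degree exactly two, while its journal
version~\cite{DLM22} also counts those of degree one (see the account
in~\cite{DDLMO23}). We follow the latter. As isolated vertices can be set aside,
\cref{thm:main} gives the statement of~\cite{DLM19} as worded for all graphs
without degree-one vertices. For arbitrary graphs that wording cannot hold
unless $\mathrm{FPT}=\mathrm{W[1]}$, as we show in \cref{pr:leaves}.

Planar graphs of maximum degree four can always be drawn with $O(n)$
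bends~\cite{BK98}, so a single run of the algorithm gives the following.

\begin{corollary}
Given an $n$-vertex planar graph of maximum degree at most four and a
tree-decomposition of width $k$, a bend-minimum orthogonal drawing can be found
in $k^{O(k)}n^{k+1}$ time.
\end{corollary}

\noindent\textbf{Proof strategy and paper organization.}
The proof in~\cite{DLM19} summarizes a partial drawing by a small plane graph
whose edges record how much the pieces of the face boundaries turn. It has to
count these plane graphs, bound their turn numbers, show that only $k$ of the
numbers are independent, and extend and merge the graphs while preserving
planarity. We avoid these steps by a change of variables (\cref{se:frames}). We
describe a drawing by a \emph{frame}, which consists of $O(1)$ bits per edge,
and by one number per vertex, its \emph{twist}. Planarity follows from Euler's
formula. The bends of an edge depend on the twists only through the difference
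at its two ends. Thus a bag with $k+1$ vertices needs $k$ numbers, and two
tables are joined by matching equal numbers (\cref{se:algo}).

From~\cite{DLM19} we keep the plan of following faces through a
tree-decomposition, and the observation that reflex angles need bends or
vertices of small degree. The other tools are classical. Twisting a vertex is
one of the bend-stretching transformations of Tamassia and Tollis~\cite{TT89}.
That twists account for all ways of bending the edges is an instance of the
duality between planar circulations and potentials, see, e.g.,~\cite{KNK93}.
Frames come from matching vertices and faces with the edges of a spanning tree
and of its dual tree, as in Temperley's bijection, see~\cite{KPW00}.

The standard facts we rely on are stated in \cref{se:preliminaries}.
\cref{se:applications} treats two related problems, and \cref{se:open} discusses
the parameter $\sigma$ and two questions.

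\section{Preliminaries}\label{se:preliminaries}

Let $G=(V,E)$ have $n$ vertices and $m$ edges. We assume that no degree exceeds
four, since otherwise there is no drawing. We also assume that $G$ is connected
and $m\ge1$; this assumption is removed at the end of \cref{se:algo}. We write
$[P]$ for $1$ if $P$ is true and for $0$ otherwise. Running times refer to the
unit-cost RAM.

\smallskip\noindent\textbf{Embeddings.}
An edge $\{u,v\}$ has two \emph{darts}: $d=(u,v)$, which \emph{leaves} $u$, and
$\bar d=(v,u)$. A \emph{rotation system} gives a cyclic order, read
counterclockwise, to the darts leaving each vertex. Let $d^+$ be the dart after
$d$ in this order, and let $s(d)$ be the dart defined by $s(d)^+=\bar d$. The
\emph{faces} are the cycles of the permutation $s$. In a planar drawing they are
the boundary walks of the regions, each with its region on the left. We use two
well-known facts, see, e.g.,~\cite{Epp03,MT01}.
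\begin{description}
\item[F1.] A rotation system has at most $m-n+2$ faces. Equality holds if and
only if it is \emph{planar}, that is, it comes from a planar drawing.
\item[F2.] In a planar drawing, the edges outside a spanning tree of $G$ are
dual to the edges of a spanning tree of the dual graph.
\end{description}

\noindent\textbf{Orthogonal Representations.}
Angles are measured in multiples of $\pi/2$. A \emph{shape} $(\alpha,\beta)$ is
a rotation system together with numbers $\alpha(d)\in\{1,2,3,4\}$ and
$\beta(d)\in\Z$ for every dart $d$, such that $\alpha$ sums to $4$ over the
darts leaving each vertex and $\beta(\bar d)=-\beta(d)$. Here $\alpha(d)$ stands
for the counterclockwise angle from $d$ to $d^+$, and $\beta(d)$ for the number
of left turns minus the number of right turns along $d$. The shape has
$\|\beta\|=\frac12\sum_d|\beta(d)|$ \emph{bends}. The \emph{rotation} of a face
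$f$ is
\[
\rot(f)=\sum_{d\in f}\bigl(2-\alpha(d)+\beta(d)\bigr).
\]
Note that in every shape the rotations of all faces add up to $4m-4n$.

\begin{definition}
A shape is an \emph{orthogonal representation} if its rotation system is planar,
one face (the \emph{outer} face) has rotation $-4$, and all other faces have
rotation $4$.
\end{definition}

\begin{theorem}[Tamassia~\cite{Tam87}, see also~\cite{DETT99}]\label{thm:tam}
The shape of an orthogonal drawing is an orthogonal representation. Conversely,
every orthogonal representation $(\alpha,\beta)$ is the shape of an orthogonal
drawing with exactly $|\beta(d)|$ bends along each dart $d$, and such a drawing
can be computed in $O(n+\|\beta\|)$ time.
\end{theorem}

\noindent\textbf{Tree-decompositions.}
A \emph{tree-decomposition} of $G$ is a tree with a \emph{bag} $X_i\subseteq V$
at each node $i$, such that the ends of each edge share a bag and the bags
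containing any given vertex form a non-empty subtree. Its \emph{width} $k$ is
the largest bag size minus one. As usual, the given decomposition has $O(n)$
nodes. In $k^{O(1)}n$ time it can be turned into a \emph{nice} one with the same
width and $O(kn)$ nodes~\cite[Sects.~7.2--7.3]{CFK15}. This means that the tree
is rooted, the root and the leaves have empty bags, and each non-leaf node $i$
either has two children with bag $X_i$, or has one child $j$ and does one of the
following. It \emph{introduces a vertex} $v\notin X_j$, and $X_i=X_j\cup\{v\}$;
it \emph{forgets a vertex} $v\in X_j$, and $X_i=X_j\setminus\{v\}$; or it
\emph{introduces an edge} with both ends in $X_i=X_j$. Every edge is introduced
exactly once.

\section{Frames and Twists}\label{se:frames}

We first describe some orthogonal representations by labels of constant size.
We then obtain all the others from them by twisting vertices.

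\smallskip\noindent\textbf{Frames.}
A \emph{labeling} gives each dart $d$ a \emph{port} $p(d)\in\{1,2,3,4\}$ and a
\emph{bit} $o(d)\in\{0,1\}$, under two rules: the darts leaving a vertex have
distinct ports, one of which is $4$; and $o(d)+o(\bar d)=1$. Sorting the darts
at each vertex by increasing port yields a rotation system. We make it a shape
$(\alpha,\beta_0)$ by setting
\begin{equation}\label{eq:shape}
\begin{aligned}
\alpha(d)&=p(d^+)-p(d)+4\,[p(d)=4],\\
\beta_0(d)&=p(\bar d)-p(d)+4\,o(d)-2 .
\end{aligned}
\end{equation}
Ports can express the rotation system and the angles of any shape, and we are
free to choose the dart with port $4$ at each vertex: the port of any other dart
is then the counterclockwise angle from the chosen dart to it.

The \emph{charge} of a dart $d$ is $\chi(d)=o(d)-[p(d)=4]\in\{-1,0,1\}$, and $d$
is \emph{charged} if $\chi(d)\ne0$. Let $\nu$ be the number of darts of charge
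$-1$.

\begin{definition}
A \emph{frame} is a labeling in which no face contains two charged darts. It is
\emph{anchored} if $\nu\ge1$.
\end{definition}

\begin{lemma}\label{le:frame}
Every frame has $\nu\le1$. If it is anchored, then $(\alpha,\beta_0)$ is an
orthogonal representation whose outer face contains the dart of charge $-1$.
\end{lemma}
\begin{proof}
There are $m$ darts with bit $1$ and $n$ darts with port $4$. So the charges sum
to $m-n$, and there are $m-n+2\nu$ charged darts. They lie in distinct faces,
and hence $\nu\le1$ by F1. If $\nu=1$, then F1 also shows that the rotation
system is planar and that every face has exactly one charged dart.
By~\eqref{eq:shape} and $\bar d=s(d)^+$,
\[
2-\alpha(d)+\beta_0(d)=4\chi(d)+p(s(d)^+)-p(d^+).
\]
The last two terms telescope along a face. Thus the rotation of a face is four
times the charge of its charged dart. \qed
\end{proof}

\noindent\textbf{Twists.}
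Imagine turning a vertex $v$ counterclockwise by $\theta(v)$ right angles,
dragging its edges along. The angles at $v$ stay the same, while $\beta$ grows
by $\theta(v)$ on each dart entering $v$.

\begin{lemma}\label{le:twist}
For every orthogonal representation $(\alpha,\beta)$ there are an anchored frame
with the same rotation system and angles, and a map $\theta\colon V\to\Z$, such
that $\beta(u,v)=\beta_0(u,v)+\theta(v)-\theta(u)$ for all darts $(u,v)$.
\end{lemma}
\begin{proof}
Pick a dart $d_0$ of the outer face, let $r$ be the vertex it leaves, and let
$S$ be a spanning tree of $G$. For each vertex $v\ne r$, let $d_v$ be the first
dart on the path from $v$ to $r$ in $S$. Root the dual tree given by F2 at the
outer face. For each other face $f$, let $d_f$ be the dart of $f$ on the edge
dual to the one that joins $f$ to its parent. Every edge carries exactly one of
the darts $d_v$ and $d_f$; give these darts bit $1$ and all others bit $0$. Note
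that $o(d_0)=0$, because $d_0$ leaves $r$ and lies in the outer face. Express
the rotation system and $\alpha$ by ports, giving port $4$ to $d_0$ and to the
darts $d_v$. Then $d_0$ has charge $-1$, each $d_f$ has charge $1$, and no other
dart is charged. So we have an anchored frame.

By \cref{le:frame}, each face has the same rotation in $(\alpha,\beta)$ and in
$(\alpha,\beta_0)$. Therefore $\delta=\beta-\beta_0$ sums to zero along every
face. It then sums to zero along every simple cycle: add up the faces inside the
cycle and use $\delta(\bar d)=-\delta(d)$. Let $\theta(v)$ be the sum of
$\delta$ along the path from $r$ to $v$ in $S$. The equality
$\delta(u,v)=\theta(v)-\theta(u)$ holds on the edges of $S$ by definition, and
on any other edge by the cycle that it closes with $S$. \qed
\end{proof}

The values of $\theta$ may be large, but their residues are all we need. Let
\[
M=2(\sigma+b)+5 .
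\]
From now on, the \emph{twists} are given by a map $\theta\colon V\to\Z_M$. Given
also a labeling, let $\beta_\theta(u,v)$ be the unique integer of absolute value
less than $M/2$ such that
\[
\beta_\theta(u,v)\equiv\beta_0(u,v)+\theta(v)-\theta(u)\pmod M .
\]
It exists because $M$ is odd, and $\beta_\theta(\bar d)=-\beta_\theta(d)$ by
uniqueness.

\begin{lemma}\label{le:mod}
The orthogonal representations with at most $b$ bends are exactly the shapes
$(\alpha,\beta_\theta)$ with $\|\beta_\theta\|\le b$ that are given by an
anchored frame and a map $\theta\colon V\to\Z_M$.
\end{lemma}
\begin{proof}
Every orthogonal representation with at most $b$ bends has this form, by
\cref{le:twist} and $b<M/2$.

Conversely, take such a shape. Write $\rot$ for its rotations and $\rot_0$ for
those of $(\alpha,\beta_0)$. By \cref{le:frame} it suffices to show
$\rot=\rot_0$. The twists cancel along a face $f$, so
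$\rot(f)\equiv\rot_0(f)\pmod M$. A term $2-\alpha(d)$ is at least $-2$, and it
is negative only if $\alpha(d)\ge3$. This happens at most once per vertex, and
only at vertices of degree at most two. The negative values of $\beta_\theta$
sum to at least $-b$. Hence
\[
\rot(f)\ \ge\ -2\sigma-b\ >\ 4-M\ \ge\ \rot_0(f)-M ,
\]
and the congruence gives $\rot(f)\ge\rot_0(f)$. Summed over all faces, both
sides equal $4m-4n$. So equality holds for every face. \qed
\end{proof}

\section{The Parameterized Algorithm}\label{se:algo}

\textbf{Overview.}
A \emph{solution} is a frame together with a map $\theta\colon V\to\Z_M$, and
its \emph{weight} is $\|\beta_\theta\|-(b+1)\nu$. Since $\nu\le1$, the weight is
negative exactly when the frame is anchored and $\|\beta_\theta\|\le b$. By
\cref{le:mod} and \cref{thm:tam}, the instance is therefore positive if and only
if a lightest solution has negative weight, and in that case this solution gives
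a bend-minimum drawing.

The weight is a sum over the edges. The edge with darts $d,\bar d$ contributes
\begin{equation}\label{eq:cost}
|\beta_\theta(d)|-(b+1)\bigl([\chi(d)=-1]+[\chi(\bar d)=-1]\bigr),
\end{equation}
which depends only on the ports and bits of $d$ and $\bar d$ and on the
difference of the twists at their ends. The only non-local requirement is that
no face has two charged darts. We treat it as one usually treats connectivity,
by storing a partition.

\smallskip\noindent\textbf{The algorithm.}
Take a nice tree-decomposition. Let $V_i$ and $E_i$ be the sets of vertices and
edges introduced in the subtree of node $i$. Suppose we choose, under the rules
for labelings, ports for all darts of $G$ that leave a vertex of $V_i$ and bits
for the darts of $E_i$, and we choose twists for $V_i$. This determines $s(d)$,
$\chi(d)$, and $\beta_\theta(d)$ for every dart $d$ of $E_i$. The \emph{link
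graph} is the multigraph on the darts leaving vertices of $V_i$ that has, for
each dart $d$ of $E_i$, a \emph{link} between $d$ and $s(d)$. This link is
\emph{charged} if $d$ is. Our choices form a \emph{partial solution} at $i$ if
no connected component of the link graph has two charged links. Its weight is
the sum of~\eqref{eq:cost} over $E_i$. At the root the components are the faces,
so the partial solutions at the root are precisely the solutions.

A dart is \emph{active} at $i$ if it leaves a vertex of $X_i$. The \emph{record}
of a partial solution consists of:
\begin{description}
\item[R1.] the ports of the active darts;
\item[R2.] the twists of the vertices of $X_i$, up to adding a common constant;
\item[R3.] the partition of the active darts by components of the link graph,
with a \emph{counter} for each class that gives the number of charged links in
its component.
\end{description}
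Going bottom-up, we build for each node $i$ a table $B_i$ of weighted records.
A generated record is dropped if one of its counters exceeds $1$. If a record is
generated several times, only its least weight is kept. Weights are inherited
from the child unless we say otherwise.

\textbf{Node $i$ is a leaf.} Generate the empty record, with weight $0$.

\textbf{Node $i$ introduces a vertex $v$.} Extend each record of the child by
each choice of ports and twist at $v$. Every dart leaving $v$ forms a new class
with counter $0$.

\textbf{Node $i$ introduces an edge.} For each record of the child, try both
choices of bits for the edge. For each of its two darts $d$, unite the classes
of $d$ and $s(d)$ if they differ, adding their counters, and then increase the
counter of this class by one if $d$ is charged. Add~\eqref{eq:cost} to the
weight.

\textbf{Node $i$ forgets a vertex $v$.} Delete $v$ and the darts leaving $v$
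from each record of the child, together with any class that becomes empty.

\textbf{Node $i$ has two children.} Combine each pair of records, one from each
child, that agree on R1 and R2. The new partition is the finest common
coarsening of the two. The counter of a new class is the sum of the counters of
the classes it contains, taken from both records. The two weights are added.

\begin{lemma}\label{le:correct}
The table $B_i$ holds exactly the records of the partial solutions at $i$, each
with the least weight of a partial solution that has this record.
\end{lemma}
\begin{proof}
We use induction, the case of a leaf being clear. A partial solution at $i$
restricts to one at each child, because removing links cannot merge components.
Conversely, a partial solution at an only child can be extended by any of the
choices tried at $i$. If $i$ has two children $j$ and $j'$, then
$V_j\cap V_{j'}=X_i$ and $E_j\cap E_{j'}=\emptyset$. Hence partial solutions at
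$j$ and $j'$ that agree on R1 and R2 can be combined, after adding a constant to
all twists of one of them. This shift changes neither its record nor its weight.

New links have active ends, and the link graphs of two children share only the
active darts and no link. So components without active darts never change, and
the other components merge and gain charged links exactly as their classes do in
the algorithm. Thus the algorithm correctly determines, from records alone,
whether an extension or combination is a partial solution, what its record is,
and what is added to the weight of its parts. In particular, the least weight
for each record is attained using lightest parts. \qed
\end{proof}

\begin{lemma}\label{le:time}
All tables can be computed in $k^{O(k)}M^k\cdot n$ time.
\end{lemma}
\begin{proof}
At most $4(k+1)$ darts are active, so R1 and R3 take $k^{O(k)}$ values. We
store R2 by giving twist $0$ to the first vertex of the bag, so it takes at most
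$M^k$ values. Each table is an array indexed by records, and generating one
record takes $k^{O(1)}$ time. A node that introduces a vertex generates each of
its records at most once. Any other node with one child generates at most two
records per record of the child. A node with two children combines $k^{O(k)}$
pairs for each value of R2. Finally, there are $O(kn)$ nodes. \qed
\end{proof}

\noindent\emph{Proof of \cref{thm:main}.}
For connected $G$, the table at the root gives the least weight of a solution,
by \cref{le:correct}. If it is negative, we trace back through the tables to
recover a lightest solution, and we draw $(\alpha,\beta_\theta)$ in $O(n+b)$
time by \cref{thm:tam}. Otherwise we reject. The time bound follows from
\cref{le:time} and $M\le5(\sigma+b+1)$.

If $G$ is disconnected, we do this for each component that has an edge. We
accept if no component is rejected and the minimum numbers of bends sum to at
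most $b$, and we place the drawings and the isolated vertices side by side. The
bags that meet a component induce a tree-decomposition of it, and each bag meets
at most $k+1$ components, so the time bound is unchanged. \qed

\section{Applications}\label{se:applications}

The two variants studied in~\cite{DLM19} only restrict local choices of the
algorithm. As before, components are treated separately.

\smallskip\noindent\textbf{HV Planarity.}
In \hv~\cite{DLP19} every edge is marked H or V, and we seek a drawing without
bends in which the H-edges are horizontal and the V-edges are vertical. Set
$b=0$. At each vertex allow only those choices in which two darts have ports of
equal parity exactly when their edges have equal marks. This says that two
adjacent edges are parallel exactly when their marks agree. In a connected
graph, a drawing with this property respects all the marks, possibly after a
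quarter turn. Hence \hv is solved in $k^{O(k)}(\sigma+1)^k\cdot n$ time.

\smallskip\noindent\textbf{Flexible Drawings.}
In \flex~\cite{BKRW14} each edge $e$ may have up to $\psi(e)$ bends. Set
$b=\sum_e\psi(e)$, and when $e$ is introduced skip every choice with
$|\beta_\theta|>\psi(e)$ on its darts. This solves \flex in
$k^{O(k)}(\sigma+\sum_e\psi(e)+1)^k\cdot n$ time.

\section{Concluding Remarks and Open Problems}\label{se:open}

We first justify the claim that degree-one vertices have to be counted in
$\sigma$.

\begin{proposition}\label{pr:leaves}
Let $\sigma_2$ be the number of vertices of degree exactly two. Unless
$\mathrm{FPT}=\mathrm{W[1]}$, there is no computable $g$ such that \ortho can be
decided in $g(k,\sigma_2,b)\cdot n^{O(1)}$ time.
\end{proposition}
\begin{proof}
Given $G$, attach a new leaf to every degree-two vertex. To stay away from the
degenerate value $\sigma_2+b=0$, also add a disjoint $4$-cycle. The resulting
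graph $G'$ has $\sigma_2=4$, and its treewidth is the maximum of $2$ and that of
$G$. In a drawing of $G$ without bends, each degree-two vertex has a free
direction in which a short segment fits. So $G'$ can be drawn without bends if
and only if $G$ can. The latter problem is W[1]-hard with respect to
treewidth~\cite{JKKLMS23}, and an optimal tree-decomposition can be computed in
FPT time~\cite{Bod96}. \qed
\end{proof}

We leave two questions. The partition in R3 is the only reason why our bound has
the factor $k^{O(k)}$ rather than $2^{O(k)}$; can it be avoided without
lengthening the proof? And is there a counterpart of frames and twists for
upward planarity, where faces obey a similar condition on their angles?

\end{document}
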